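\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{ques}[thm]{Question}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\NCI}{NCI}
\DeclareMathOperator{\height}{ht}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}

\begin{document}

\title[A local form of Fujita's bound]
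{On Gorenstein singularities of almost minimal multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By Fujita's classification, a cone over a del Pezzo manifold of degree at least $5$ has dimension at most $7$.
We ask whether this bound holds for all isolated Gorenstein singularities of almost minimal multiplicity which are not complete intersections.
We prove that it holds if the tangent cone is reduced, and that there is no bound otherwise.

It follows that an isolated $\mathbb{Q}$-Gorenstein singularity of dimension $n \ge 8$ is a complete intersection if the log canonical threshold of its maximal ideal is greater than $n-5/2$.
We also bound the number of times that a simple elliptic or cusp singularity can be extended.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
The ground field is $\C$.
A singularity $(X,p)$ is the germ of a scheme of finite type at a closed point, and $\fm$ is its maximal ideal.
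We write $\NCI(X)$ for the closed set of points at which $X$ is not a local complete intersection.

\subsection{A local form of Fujita's bound}
A Gorenstein singularity of dimension $n$ and multiplicity $e \ge 3$ has embedding dimension at most $n+e-2$.
We say that it has {\it almost minimal multiplicity} if equality holds.
In that case it is a complete intersection exactly when $e \le 4$.
The class contains the minimally elliptic surface singularities and the Gorenstein canonical $3$-fold singularities of multiplicity at least $3$ (\cite{Laufer}, \cite{Reid}).

The homogeneous isolated singularities in this class are the cones over del Pezzo manifolds.
By Fujita's classification (\cite{Fujita}), such a cone with $e \ge 5$ has dimension at most $7$, with equality for the cone over $\Gr(2,5)$.
We consider the corresponding local problem.

\begin{ques}\label{question}
Is every isolated Gorenstein singularity of almost minimal multiplicity and dimension at least $8$ a complete intersection?
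\end{ques}

We have not seen the question stated in this form.
It belongs with Hartshorne's conjecture on local rings of small codimension (\cite{Hartshorne}) and Flenner's Babylonian tower theorem (\cite{Flenner}), but it asks for a bound which does not depend on the codimension $e-2$.
For $e=5$ the answer is positive by the Pfaffian structure theorem (\cite{BE}).
The bound $7$ is also known for Gorenstein singularities in the linkage class of a complete intersection (\cite{KuMi}, \cite{HU}), but our singularities with $e \ge 6$ lie outside that class (cf.\ \cite[Section 5]{HU}).
Projective varieties of almost minimal degree are studied in \cite{Fujita} and \cite{BS}.
These results do not answer the question, since the tangent cone of an isolated singularity may be reducible, non-normal, or a product with an affine space.

The answer depends on whether the tangent cone is reduced.

\begin{thm}\label{mainthm}
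\begin{enumerate}
\item[(i)] Let $(X,p)$ be a Gorenstein singularity of dimension $n$ and almost minimal multiplicity $e \ge 5$.
Assume that its tangent cone is generically reduced. Then
\[
\dim_p \NCI(X) \ge
\begin{cases}
n-7 & \text{if } e=5,\\
n-6 & \text{if } e \ge 6.
\end{cases}
\]
In particular, if $(X,p)$ is isolated, then $n \le 7$, and $n=7$ is possible only for $e=5$.
\item[(ii)] For every $n \ge 5$, there is an isolated Gorenstein singularity of dimension $n$ and almost minimal multiplicity $2n-2$, with non-reduced tangent cone.
Thus Question \ref{question} has a negative answer in every dimension $n \ge 8$.
\end{enumerate}
\end{thm}

\subsection{Methods of the proof}
Under the hypothesis of (i), a general curve section of $X$ is an elliptic $e$-fold point (see Definition \ref{ellipticdefn}).
Section \ref{deformationsection} is devoted to the following statement on deformations of this curve singularity.

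\begin{thm}\label{curvethm}
Let $(X,p) \rightarrow (\mathbb{A}^{n-1},0)$ be a flat morphism whose fiber is an elliptic $e$-fold point, where $e \ge 5$.
Then $\dim_p \NCI(X) \ge n-7$. If $e \ge 6$, then $\dim_p \NCI(X) \ge n-6$.
\end{thm}

We complete the fibers to projective curves of arithmetic genus one with $e$ marked points, and then forget all but five or six of the points.
The main input is the description of the moduli of such curves by Lekili and Polishchuk (\cite{LP}).
With five points the moduli space is $\mathbb{A}^6$, and with six points it is the cone over $\Gr(2,5)$.
We show that a curve lying over the vertex of either space is not a local complete intersection.
So six equations on the base suffice to force such a fiber, however large $e$ is.

\subsection{Log canonical thresholds and extensions}
For a normal $\mathbb{Q}$-Gorenstein isolated singularity $(X,p)$, put
\[
\lct(\fm) := \inf_F \frac{A_X(F)}{\ord_F (\fm)},
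\]
where $F$ runs over the prime divisors over $X$ with center $p$, and $A_X(F)$ is the log discrepancy.
At a smooth point this number is the dimension.
In the next theorem we assume nothing on the index, the multiplicity or the tangent cone.

\begin{thm}\label{lctthm}
Let $(X,p)$ be a normal $\mathbb{Q}$-Gorenstein isolated singularity of dimension $n \ge 8$ with $\lct(\fm) > n- 5/2$.

Then $(X,p)$ is a hypersurface of multiplicity at most $3$, or a complete intersection of codimension $2$ and multiplicity $4$.
\end{thm}

There are counterexamples with $\lct(\fm)=n-3$ (Example \ref{sharpeg}).
Our method does not reach the range $n-3<\lct(\fm) \le n-5/2$ (Remark \ref{openrem}).

We also obtain an effective Babylonian tower theorem for Gorenstein log canonical surface singularities, with a bound independent of the singularity.

\begin{cor}\label{extensioncor}
Let $(X,p)$ be an isolated singularity of dimension $n$.
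Assume that a regular sequence cuts out on $X$ a simple elliptic or cusp singularity of multiplicity $e \ge 5$.
Then $n \le 7$. If $e \ge 6$, then $n \le 6$.
\end{cor}

\section{Deformations of elliptic $e$-fold points}\label{deformationsection}

\begin{defn}\label{ellipticdefn}
For $m \ge 3$, an {\it elliptic $m$-fold point} is a curve singularity formally isomorphic to $m$ general lines through the origin of $\mathbb{A}^{m-1}$.
For $m=1$ and $m=2$, it is an ordinary cusp and a tacnode, respectively.
An {\it elliptic $m$-fold curve} is a connected projective curve whose only singularity is an elliptic $m$-fold point and whose normalization consists of $m$ copies of $\mathbb{P}^1$.
\end{defn}

A complete intersection of embedding codimension $c$ has multiplicity at least $2^c$.
Since $m<2^{m-2}$ for $m \ge 5$, an elliptic $m$-fold point with $m \ge 5$ is not a complete intersection.

We use two facts on reduced curves over an algebraically closed field of characteristic zero.

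\begin{thm}\label{smyththm}{\rm (\cite[Proposition A.3, Lemma 3.3]{Smyth})}
\begin{enumerate}
\item[(i)] A Gorenstein curve singularity with $m$ branches and $\delta$-invariant $m$ is an elliptic $m$-fold point.
\item[(ii)] A connected projective Gorenstein curve of arithmetic genus one without disconnecting nodes is a smooth curve, an irreducible nodal curve, a cycle of smooth rational curves, or an elliptic $m$-fold curve.
\end{enumerate}
\end{thm}

Next we recall the moduli spaces of \cite{LP}. (See \cite{Stevens} for the versal deformation of the elliptic $e$-fold point itself.)
Let $e \ge 5$. Consider data $(C,p_1,\ldots,p_e,\omega)$, where $C$ is a reduced connected projective curve of arithmetic genus one, the $p_i$ are distinct smooth points, and $\omega$ is a generator of $H^0(C,\omega_C)$.
We require that $\cO_C(p_1+\cdots+p_e)$ is ample and that $h^0(\cO_C(p_i))=1$ for all $i$.
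By Serre duality, the last condition says that $\omega$ does not vanish at $p_i$.

For $2 \le i \le e$, there is a function $x_i \in H^0(C, \cO_C(p_1+p_i))$ such that $x_i\omega$ has residue $1$ at $p_1$ and $-1$ at $p_i$.
We normalize these functions by $x_3(p_2)=0$ and $x_i(p_3)=0$ for $i \neq 3$.
They satisfy relations of the form
\begin{equation}\label{relations}
\begin{split}
x_ix_j &= x_2x_3+c_{ij}x_j+c_{ji}x_i+d_{ij} \qquad (i<j,\ (i,j) \neq (2,3)),\\
x_2x_3^2 &= x_2^2x_3+ax_2x_3+bx_2+cx_3+d.
\end{split}
\end{equation}

\begin{thm}\label{lpthm}{\rm (\cite[Theorem A and Section 1]{LP})}
\begin{enumerate}
\item[(i)] Flat families of such data are represented by an affine scheme $U_e$ of finite type.
Its coordinate ring is positively graded and is generated by the coefficients in (\ref{relations}).
The vertex $0 \in U_e$, where all the coefficients vanish, corresponds to the elliptic $e$-fold curve with one marked point on each component.
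\item[(ii)] For $5 \le r \le e$, keeping only the relations among $x_2,\ldots,x_r$ defines a morphism $\rho_r \colon U_e \rightarrow U_r$ with $\rho_r(0)=0$.
\item[(iii)] We have $U_5 \simeq \mathbb{A}^6$, and $U_6$ is the affine cone over $\Gr(2,5)$ in its Pl\"ucker embedding.
\end{enumerate}
\end{thm}

The following proposition describes the curves over the vertex of $U_r$.

\begin{prop}\label{vertexprop}
Let $(C,p_1,\ldots,p_e,\omega)$ be a geometric point of $\rho_r^{-1}(0)$, where $5 \le r \le e$. Assume that $C$ is Gorenstein.

Then $C$ is an elliptic $m$-fold curve with $m \ge r$. In particular, $C$ is not a local complete intersection.
\end{prop}

\begin{proof}
Every component of $C$ contains a marked point, so $\omega$ does not vanish identically on any component.
Since $\deg \omega_C=0$, it vanishes nowhere.
Hence $C$ has no disconnecting node: one side of such a node would have arithmetic genus zero, and $\omega_C$ would have degree $-1$ on it.
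Thus $C$ is one of the curves in Theorem \ref{smyththm} (ii).

By assumption, $x_ix_j=x_2x_3$ for all $2 \le i<j \le r$.
So $x_i(x_j-x_k)=0$ for distinct $i,j,k \in \{2,\ldots,r\}$.
At a solution of these equations, either all coordinates are equal or at most one is nonzero.
We obtain a morphism
\[
x=(x_2,\ldots,x_r) \colon C \setminus \{p_1,\ldots,p_r\} \rightarrow L_1 \cup \cdots \cup L_r \subset \mathbb{A}^{r-1},
\]
where $L_1$ is the diagonal and $L_i$ is the $x_i$-axis for $i \ge 2$.

For $1 \le i \le r$, let $C_i$ be the component containing $p_i$.
At $p_1$ all of $x_2,\ldots,x_r$ have a pole, and at $p_i$ with $i \ge 2$ only $x_i$ has a pole.
Hence $C_i$ dominates $L_i$, and $C_1,\ldots,C_r$ are distinct.
The map $x$ is constant on every other component, since it has no pole there.

It remains to exclude a cycle of rational curves. Suppose that $C$ is such a cycle.
Start from one of the two nodes on $C_2$ and move away from $C_2$ along the cycle, until one of the $C_j$ is reached for the first time. Then $j \neq 2$.
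Since $x$ is constant on the components passed on the way, the node is mapped to $L_2 \cap L_j=\{0\}$.
Thus $x_2$ vanishes at both nodes on $C_2$.
This is impossible, because $x_2|_{C_2}$ has a single simple pole.
\end{proof}

The vertex of $U_6$ has codimension $7$, but its inverse image in a regular scheme has smaller codimension.
The next lemma is a special case of Faltings' bound for heights of ideals of minors (\cite{Faltings}, see also \cite{EHU}). We give a direct proof.

\begin{lem}\label{heightlem}
Let $A$ be a regular local ring, and let $(z_{ij})$ be an alternating $5 \times 5$ matrix over $A$ whose entries satisfy the Pl\"ucker relations.
Then every minimal prime of the ideal generated by the entries has height at most $5$.
\end{lem}

\begin{proof}
After localizing, we may assume that the entries generate an ideal primary to the maximal ideal.
Suppose that $h:=\dim A \ge 6$. In $\Spec A$, consider the closed sets
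\[
Z:=V(z_{12},z_{13},z_{14},z_{15}), \qquad Z':=V(z_{ij} \mid 2 \le i<j \le 5).
\]
They meet only in the closed point.

We have $\dim Z \ge h-4>0$.
So at a generic point of $Z$, some $z_{ij}$ with $i,j \ge 2$ is a unit, say $z_{23}$.
The relations $z_{23}z_{1j}=z_{13}z_{2j}-z_{12}z_{3j}$ show that $Z$ is defined there by $z_{12}$ and $z_{13}$.
Hence $\dim Z \ge h-2$.

By the relation $z_{23}z_{45}-z_{24}z_{35}+z_{25}z_{34}=0$, the set $Z'$ is the zero set of the five elements $z_{23}-z_{45}$, $z_{24}$, $z_{25}$, $z_{34}$, $z_{35}$.
Thus $\dim Z' \ge h-5>0$.
So at a generic point of $Z'$, some $z_{1j}$ is a unit, say $z_{12}$.
The relations $z_{12}z_{ij}=z_{1i}z_{2j}-z_{1j}z_{2i}$ show that $Z'$ is defined there by $z_{23},z_{24},z_{25}$.
Hence $\dim Z' \ge h-3$.

Since $A$ is regular, Serre's inequality (\cite[Chapter V]{Serre}) gives $\dim Z+\dim Z' \le h$.
Therefore $2h-5 \le h$, a contradiction.
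\end{proof}

\begin{proof}[Proof of Theorem \ref{curvethm}]
Let $A:=\C[[t_1,\ldots,t_{n-1}]]$ be the complete local ring of the base.
Let $(C_0,p_1,\ldots,p_e,\omega)$ correspond to $0 \in U_e$, and let $q$ be the singular point of $C_0$.
Then $\widehat{\cO}_{X,p}$ is a formal deformation of $\widehat{\cO}_{C_0,q}$ over $A$.

Since $C_0$ is a reduced curve, the local-to-global obstruction spaces $H^2(C_0,\mathcal{T}^0_{C_0})$ and $H^1(C_0,\mathcal{T}^1_{C_0})$ vanish.
So the morphism from deformations of $C_0$ to deformations of $\widehat{\cO}_{C_0,q}$ is smooth.
The points $p_i$ lift to any deformation because they are smooth points.
The form $\omega$ lifts because the direct image of the relative dualizing sheaf is a line bundle which commutes with base change.
By Theorem \ref{lpthm} (i), we obtain a morphism
\[
\varphi \colon \Spec A \rightarrow U_e
\]
sending the closed point to $0$, such that the induced family $\mathcal{C} \rightarrow \Spec A$ satisfies $\widehat{\cO}_{\mathcal{C},q} \simeq \widehat{\cO}_{X,p}$.
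All fibers of this family are Gorenstein, since it is proper and flat with Gorenstein closed fiber.

Put $r:=\min\{e,6\}$, and let $\fp \in \Spec A$ be a generic point of the nonempty closed set $(\rho_r \circ \varphi)^{-1}(0)$.
By Theorem \ref{lpthm} (iii), we have
\begin{equation}\label{heightbound}
\height \fp \le 6 \ \text{ if } e=5, \qquad \height \fp \le 5 \ \text{ if } e \ge 6.
\end{equation}
Here we use Krull's height theorem in the first case and Lemma \ref{heightlem} in the second.

By Proposition \ref{vertexprop}, the fiber of $\mathcal{C}$ over $\fp$ has a point $y$ at which it is not a complete intersection.
The local ring of the fiber at $y$ is the quotient of $\cO_{\mathcal{C},y}$ by a regular sequence, since $A_{\fp}$ is regular and the family is flat.
Hence $\cO_{\mathcal{C},y}$ is not a complete intersection either, and the closure $W$ of $y$ lies in $\NCI(\mathcal{C})$.

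The set $W$ is proper over $\Spec A$ with image $V(\fp)$.
It meets the closed fiber only in $q$, since $\mathcal{C}$ is regular at the other points of that fiber.
Thus $W$ is finite over $V(\fp)$, and
\[
\dim_q \NCI(\mathcal{C}) \ge \dim_q W = n-1-\height \fp.
\]
The rings $\cO_{\mathcal{C},q}$ and $\cO_{X,p}$ are excellent, so their non-complete intersection loci are compatible with completion.
Therefore $\dim_p \NCI(X) \ge n-1-\height \fp$, and we conclude by (\ref{heightbound}).
\end{proof}

\section{Application to singularities of higher dimension}\label{applicationsection}

Let $(X,p)$ be a Gorenstein singularity of dimension $n$ and almost minimal multiplicity $e$.
By a theorem of Sally (\cite{Sally}), the graded ring $G:=\gr_{\fm}\cO_{X,p}$ is Gorenstein.
Its $h$-vector begins with $1,e-2$ and has sum $e$, so its Hilbert series is
\begin{equation}\label{hilbert}
\frac{1+(e-2)t+t^2}{(1-t)^n}.
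\end{equation}

\begin{lem}\label{sectionlem}
Assume that $n \ge 1$ and that $G$ is generically reduced.
Then general elements $\ell_1,\ldots,\ell_{n-1} \in \fm$ form a regular sequence and cut out an elliptic $e$-fold point.
\end{lem}

\begin{proof}
The initial forms of the $\ell_i$ are a regular sequence on $G$.
Hence the $\ell_i$ are a regular sequence, the curve $C$ which they define is Gorenstein, and $\gr \cO_{C,p}=G/(\ell_1,\ldots,\ell_{n-1})$.
By Bertini's theorem, $\Proj$ of this ring consists of $e$ reduced points.
It is a Cartier divisor on the blow-up of $C$ at $p$, so this blow-up is smooth.
Thus $C$ is reduced with $e$ branches, and the blow-up is its normalization $\Spec \tilde{\cO}$.

For $j \gg 0$, the ideal $\fm^j\cO_{C,p}=\fm^j\tilde{\cO}$ has colength $je$ in $\tilde{\cO}$.
By (\ref{hilbert}), its colength in $\cO_{C,p}$ is $1+(e-1)+(j-2)e=(j-1)e$.
So the $\delta$-invariant is $e$, and Theorem \ref{smyththm} (i) applies.
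\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
(i) The functions in Lemma \ref{sectionlem} define a flat morphism $(X,p) \rightarrow (\mathbb{A}^{n-1},0)$, to which we apply Theorem \ref{curvethm}.

(ii) Put $k:=n-2 \ge 3$ and
\[
S:=\C[y_0,\ldots,y_k,u]/(u^2-y_0^{2k-2}-\cdots-y_k^{2k-2}),
\]
where $\deg y_j=1$ and $\deg u=k-1$.
Then $V:=\Proj S$ is a smooth double cover of $\mathbb{P}^k$, and $S$ is the section ring of the pull-back of $\cO_{\mathbb{P}^k}(1)$.
Consider the Segre product
\[
R:=\bigoplus_{j \ge 0} \C[s_0,s_1]_j \otimes S_j .
\]
Its spectrum $X$ is a cone over the manifold $\mathbb{P}^1 \times V$.
So $X$ has dimension $n$ and is smooth outside the vertex $p$.
Both factors are Gorenstein of dimension at least $2$ with $a$-invariant $-2$.
By \cite[Section 4]{GW}, the ring $R$ is Cohen--Macaulay with canonical module $R(-2)$, and hence Gorenstein.

The invariant part of $R$ under $u \mapsto -u$ is generated by the $2k+2$ elements $s_iy_j$.
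The anti-invariant part is generated over it by the $k$ elements $s_0^is_1^{k-1-i}u$.
These elements generate $R$ minimally, so the embedding dimension is $3k+2$.
The elements $s_iy_j$ generate a reduction of $\fm$, so the multiplicity is twice the degree of $\mathbb{P}^1 \times \mathbb{P}^k$.
That is, $e=2k+2=2n-2$, and $n+e-2=3k+2$ as required.

Finally, the generator $s_0^{k-1}u$ has its square in $\fm^{2k-2} \subset \fm^3$. So the tangent cone is not reduced.
\end{proof}

\begin{proof}[Proof of Corollary \ref{extensioncor}]
Let $H$ be the surface singularity, and let $Z$ be the fundamental cycle on its minimal resolution.
By \cite[Theorem 3.13]{Laufer}, $H$ has embedding dimension $e$, and the ring of its tangent cone is $\bigoplus_{j \ge 0} H^0(Z,\cO_Z(-jZ))$.
This ring is reduced since $Z$ is reduced.
By Lemma \ref{sectionlem}, one more function completes the given regular sequence to one which cuts out an elliptic $e$-fold point.
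Since $\NCI(X) \subset \{p\}$, the claim follows from Theorem \ref{curvethm}.
\end{proof}

To prove Theorem \ref{lctthm}, we derive the hypotheses of Theorem \ref{mainthm} (i) from the bound on the threshold.
For a log terminal germ $(X,p)$ of dimension $n$, we use two standard properties of multiplier ideals.

The first is Skoda's theorem (\cite{LT}, \cite[Section 9.6]{Lazarsfeld}): if $\fq$ is a minimal reduction of $\fm$, then $\cJ(\fm^n) \subset \fq$.
Since $\fm^s \cJ(\fm^{n-s}) \subset \cJ(\fm^n)$, we have for every integer $0 \le s \le n$ the implication
\begin{equation}\label{skoda}
\lct(\fm)>n-s \ \Longrightarrow \ \fm^s \subset \fq .
\end{equation}
The second is the summation formula $\cJ((\mathfrak{a}+\mathfrak{b})^t)=\sum_{\lambda+\mu=t}\cJ(\mathfrak{a}^{\lambda}\mathfrak{b}^{\mu})$ (\cite{Takagi}).
For the thresholds at $p$ of ideals $\mathfrak{a},\mathfrak{b} \subset \fm$, it gives
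\begin{equation}\label{subadd}
\lct(\mathfrak{a}+\mathfrak{b}) \le \lct(\mathfrak{a})+\lct(\mathfrak{b}).
\end{equation}

\begin{prop}\label{lctprop}
Let $(X,p)$ be a Gorenstein canonical singularity of dimension $n \ge 3$ and multiplicity $e \ge 3$.
\begin{enumerate}
\item[(i)] If $\lct(\fm)>n-3$, then $(X,p)$ has almost minimal multiplicity.
\item[(ii)] If $\lct(\fm)>n-5/2$, then the tangent cone is generically reduced.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The ring $\cO_{X,p}/\fq$ is Gorenstein of length $e$, and the cube of its maximal ideal is zero by (\ref{skoda}).
So its Hilbert function is $(1,e-2,1)$.
Since $\fq$ is generated by $n$ elements which are independent modulo $\fm^2$, the embedding dimension of $X$ is $n+e-2$.

(ii) Let $Y \rightarrow X$ be the blow-up of $p$, with exceptional Cartier divisor $E=\Proj G$.
By (i) and (\ref{hilbert}), $E$ is Gorenstein with $\omega_E \simeq \cO_E(2-n)$.
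Hence $Y$ is Gorenstein, and by adjunction the line bundle $M:=\omega_Y(-(n-3)E)$ is trivial on $E$.
Since $G$ is Cohen--Macaulay of dimension at least $3$, we have $H^1(E,\cO_E(j))=0$ for all $j$.
So a generator of $M|_E$ lifts to all infinitesimal neighborhoods of $E$.
By the theorem on formal functions, $M$ is trivial after shrinking $X$.
A generator of $M$ generates $\omega_X$ outside $p$, and therefore also at $p$.

Let $F$ be a prime divisor on the normalization of $Y$ lying over a component of $E$.
Put $z:=\ord_F(\fm) \ge 1$, and let $\gamma \ge 0$ be the order of the conductor along $F$.
By the previous paragraph,
\[
A_X(F)=1+(n-3)z-\gamma .
\]
The assumption $A_X(F)>(n-5/2)z$ now reads $\gamma+z/2<1$. Thus $\gamma=0$ and $z=1$.
This means that $Y$ is normal and $E$ is reduced at every generic point of $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lctthm}]
The germ is log terminal, since it is isolated and $\lct(\fm)>0$.

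({\bf Case 1}) Assume that $K_X$ is Cartier. Then $X$ is Gorenstein and canonical. Let $e$ be the multiplicity.
If $e \ge 5$, then Proposition \ref{lctprop} and Theorem \ref{mainthm} (i) give $\dim_p \NCI(X) \ge n-7>0$, which is impossible for an isolated singularity.
Hence $e \le 4$.

A Cohen--Macaulay singularity with $e \le 2$ is a hypersurface.
For $e=3,4$, the embedding codimension is $e-2$ by Proposition \ref{lctprop} (i).
Since a Gorenstein singularity of codimension $2$ is a complete intersection, the theorem holds in this case.

({\bf Case 2}) Suppose that $K_X$ has index $r \ge 2$.
Let $(X',p') \rightarrow (X,p)$ be the index one cover, and let $\fm'$ be its maximal ideal.
The cover is \'etale outside $p$. So $X'$ is smooth outside $p'$, and
\[
\lct(\fm') \ge \lct(\fm\cO_{X'})=\lct(\fm)>n-5/2 .
\]
By Case 1, $X'$ is a complete intersection of embedding codimension $c \le 2$, where $c=0$ if $X'$ is smooth.
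For a minimal reduction $\fq'$ of $\fm'$, the ring $\cO_{X',p'}/\fq'$ is Gorenstein of embedding dimension $c \le 2$, so $(\fm')^c \not\subset \fq'$.
Hence $\lct(\fm') \le n-c$ by (\ref{skoda}).

Embed the analytic germ $X'$ equivariantly in its Zariski tangent space $\C^{n+c}$.
The Galois group acts freely on $X' \setminus \{p'\}$, so its fixed subspace meets $X'$ only in $p'$.
As $X'$ is defined by $c$ equations, this subspace has dimension $d \le c$.
Let $w_1,\ldots,w_d$ be a basis of the invariant linear forms.
The linear part of an invariant function is invariant, and thus
\[
\fm\cO_{X'} \subset (w_1,\ldots,w_d)+(\fm')^2 .
\]
A principal ideal contained in $\fm'$ has threshold at most $1$. So (\ref{subadd}) gives
\[
\lct(\fm) \le d+\frac{n-c}{2} \le \frac{n}{2}+1 \le n-3,
\]
where the last inequality uses $n \ge 8$. This contradicts the assumption, so Case 2 does not occur.
\end{proof}

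\begin{eg}\label{sharpeg}
Let $V$ be a Fano manifold of index $i$, embedded projectively normally by its fundamental divisor.
Blowing up the vertex shows that the cone over $V$ has $\lct(\fm)=i$.

The cone over $\Gr(2,5)$ has $n=7$, $e=5$ and $\lct(\fm)=n-2$.
Its general surface section is a simple elliptic singularity.
Thus the bound for $e=5$ is optimal in Theorem \ref{mainthm} (i), Theorem \ref{curvethm} and Corollary \ref{extensioncor}, and the condition $n \ge 8$ is needed in Theorem \ref{lctthm}.

The cones over the spinor variety in $\mathbb{P}^{15}$ and over its smooth linear sections give isolated Gorenstein singularities with $8 \le n \le 11$ and $\lct(\fm)=n-3$.
They have codimension $5$ and multiplicity $12$, so they are not complete intersections.
\end{eg}

\begin{rem}\label{openrem}
Two cases are left open.

First, we do not know whether the bound for $e \ge 6$ in Theorem \ref{mainthm} (i) is optimal.
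The cone over $\mathbb{P}^2 \times \mathbb{P}^2$ has $e=6$ and $n=5$.
By the proof of Theorem \ref{curvethm}, an isolated example with $e \ge 6$ and $n=6$ would give a rank two vector bundle generated by five sections on the punctured spectrum of $\C[[t_1,\ldots,t_5]]$.

Second, suppose that $X$ is Gorenstein with $e \ge 5$ and $n-3<\lct(\fm) \le n-5/2$.
Then $X$ has almost minimal multiplicity, but its tangent cone may be non-reduced, and Lemma \ref{sectionlem} no longer applies.
We do not know whether Theorem \ref{lctthm} holds in this range.
The singularities constructed for Theorem \ref{mainthm} (ii) have $\lct(\fm) \le 2$, so they are not counterexamples.
\end{rem}

\end{document}
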